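\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\begin{center}
{\Large\bf Calabi-Yau Manifolds with Prescribed Hodge Numbers,\\[2mm]
Hermitian Yang-Mills Instantons and Mirror Pairs}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\centerline{\bf ABSTRACT}
\vspace{3mm}

\noindent
Yang and Yun argued that every Calabi-Yau threefold has a partner with exchanged Hodge numbers, and that the two tangent bundles form a mirror pair of Hermitian Yang-Mills instantons. Rigid threefolds show that the partner cannot always be K\"ahler. We prove that the statement holds without exception if the partner is only required to be balanced. For all integers $a\ge0$ and $b\ge1$ we construct a simply connected compact complex threefold with trivial canonical bundle and $(h^{1,1},h^{2,1})=(a,b)$. It has torsion-free cohomology, satisfies the $\ddb$-lemma and admits a balanced metric. Its tangent bundle carries a Hermitian Yang-Mills connection with holonomy exactly $SU(3)$. The threefolds are smoothings of two rational threefolds glued along one fixed K3 surface of Picard number $20$.

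\section{Introduction}

A supersymmetric compactification of the heterotic string requires a complex threefold with trivial canonical bundle and a gauge field solving the Hermitian Yang-Mills (HYM) equations \cite{chsw,strominger}. In this paper a Calabi-Yau (CY) manifold is a compact connected complex threefold $M$, not necessarily K\"ahler, with $K_M\cong\CO_M$ and $h^{i,0}=h^{0,i}=0$ for $i=1,2$. When the gauge bundle is the holomorphic tangent bundle $TM$, the charged zero modes are counted by $h^{1,1}(M)=h^1(T^*M)$ and $h^{2,1}(M)=h^1(TM)$. Mirror symmetry predicts a second manifold $\widetilde M$ with
\begin{equation}\label{mirror}
h^{p,q}(\widetilde M)=h^{3-p,q}(M).
\end{equation}
Such partners have been built for special classes of $M$, using orbifolds \cite{gp}, reflexive polytopes \cite{batyrev} or quasi-Fano threefolds \cite{lee-mirror}. The general proposals of \cite{hms,syz} are conjectures and do not provide an existence theorem for arbitrary $M$.

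Yang and Yun \cite{yy} proposed that the two chiral representations of $Spin(6)\cong SU(4)$ account for mirror pairs in general. Their main conclusion is that a partner obeying \eqref{mirror} can always be found, and that $TM$ and $T\widetilde M$ then give a mirror pair of $SU(3)$ HYM instantons. Their argument does not construct $\widetilde M$. A change of chirality leaves all Betti numbers fixed, and the freedom to choose two metrics independently does not produce a manifold with prescribed Hodge numbers. Among K\"ahler manifolds the conclusion is in fact false: the crepant resolution of $T^6/\Z_3$ has $(h^{1,1},h^{2,1})=(36,0)$, so its partner would have no K\"ahler class.

The heterotic string suggests a weaker condition. Supersymmetry with torsion requires, after a conformal rescaling, only that the Hermitian form $\omega$ be {\it balanced}, that is, $d(\omega^2)=0$. We will show that the conclusion of \cite{yy} is true in this setting, and that much more holds.

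\medskip\noindent
{\bf Theorem.} {\it For all integers $a\ge0$ and $b\ge1$ there is a CY manifold $X=X(a,b)$ with the following properties.

(i) $X$ is simply connected and $H^*(X,\Z)$ is torsion-free.

(ii) $X$ satisfies the $\ddb$-lemma, and $h^{1,1}(X)=a$, $h^{2,1}(X)=b$.

(iii) $X$ has a balanced metric $\omega$ for which $TX$ is stable.

(iv) $TX$ has a Hermitian metric $h$ whose Chern connection has holonomy $SU(3)$ and solves}
\begin{equation}\label{hym}
F_h^{2,0}=F_h^{0,2}=0,\qquad F_h\wedge\omega^2=0.
\end{equation}

A K\"ahler CY manifold $M$ has $h^{1,1}(M)\ge1$. Therefore
\begin{equation}\label{partner}
\widetilde M=X\big(h^{2,1}(M),\,h^{1,1}(M)\big)
\end{equation}
is defined for every such $M$, rigid or not. It obeys \eqref{mirror} and carries an $SU(3)$ instanton on its tangent bundle. Throughout, ``mirror'' refers to the relation \eqref{mirror}, which is the criterion used in \cite{yy}. We do not claim an equivalence of conformal field theories or of categories.

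\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Construction & $(h^{1,1},h^{2,1})$ & HYM on $TX$\\
\hline
Clemens-Friedman, Lu-Tian \cite{friedman,lutian} & $(0,b)$, $b\ge1$ & \cite{fly,cpy}\\
Hashimoto-Sano \cite{hs} & $(m+3,\,128m^2-15m+115)$ & not addressed\\
N.-H. Lee \cite{lee-update} & $(1,1)$ & not addressed\\
This paper & all $(a,b)$, $a\ge0$, $b\ge1$ & holonomy $SU(3)$\\
\hline
\end{tabular}
\caption{The closest earlier constructions. In the second row $m\ge1$.}\label{table}
\end{table}

Table \ref{table} compares the theorem with earlier work. Conifold transitions give CY manifolds with $b_2=0$ and arbitrarily large $b_3$ \cite{friedman,lutian}. They satisfy the $\ddb$-lemma \cite{friedman-ddb,chili}, are balanced \cite{fly}, and have HYM tangent bundles \cite{cpy}, so the line $a=0$ is essentially known. These transitions cannot increase $b_2$. Fine and Panov \cite{fp} obtained unbounded $b_2$ in the presence of holomorphic two-forms. Hashimoto and Sano \cite{hs} obtained CY manifolds with unbounded $b_2$ by twisting the gluing in a Tyurin degeneration \cite{tyurin,lee2010} by an automorphism of infinite order. In their family $h^{2,1}$ grows quadratically with $h^{1,1}$. The $\ddb$-lemma for it was proved in \cite{sano,chen,tjlee}. Recently N.-H. Lee reached $(1,1)$ by gluing $\PP^3$ to a blow-up of $\PP^3$ along twenty independent rational curves on the Fermat quartic \cite[\S2]{lee-update}. In his setting the blown-up curves have total degree $32$, so only finitely many Hodge pairs can occur.

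We take the shape of the degeneration and the use of Picard number $20$ from Lee, and the idea of a twisted gluing from Hashimoto and Sano. Two things are new. The first is a solution of the gluing condition in which the number of curves and their total genus are prescribed independently. The second is the construction of balanced metrics and HYM instantons on the smoothings. To the best of our knowledge, it was not known before that the Euler characteristic of CY manifolds is unbounded above.

Besides standard facts on K\"ahler manifolds and K3 surfaces, we use three known propositions.

(A) Let $X_0=Y_1\cup_SY_2$ be the normal crossing union of two smooth projective threefolds along a connected smooth surface $S$ that is anticanonical in both. Suppose that $H^2(X_0,\CO)=0$, $H^1(Y_i,\CO)=0$ and $N_{S/Y_1}\otimes N_{S/Y_2}\cong\CO_S$. Then $X_0$ has trivial dualizing sheaf. It is the central fibre of a proper map $\pi:\CX\to\Delta$ from a complex manifold to a disc, with smooth fibres $X_t$ for $t\ne0$. This is \cite[Theorem 4.2]{kn}, in the form given in \cite[\S2]{hs}, where $X_0$ need not be projective.

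(B) For a family as in (A) and small $t\neq0$, the Hodge-de Rham spectral sequence of $X_t$ degenerates at $E_1$, and the Hodge filtration defines a pure Hodge structure on $H^3(X_t)$. See \cite{steenbrink} and \cite[Corollary 1.5 and \S2]{sano}.

(C) A holomorphic vector bundle of degree zero on a compact balanced threefold $(X,\omega)$ has a Hermitian metric solving \eqref{hym} if it is stable for $\deg\CF=\int_Xc_1(\CF)\wedge\omega^2$. This is a case of the Li-Yau extension \cite{liyau} of the Donaldson-Uhlenbeck-Yau theorem.

The plan is the following. In section 2 we build a family of CY manifolds from curves on a K3 surface. In section 3 we choose the curves for a given pair $(a,b)$. In section 4 we compute the topology and the Hodge numbers, proving (i) and (ii). In section 5 we construct the balanced metric and the instanton, proving (iii) and (iv). Section 6 discusses the scope of the result. Appendix A constructs the K3 surface, and appendix B verifies the properties of its linear systems.

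\section{Calabi-Yau Manifolds As Smoothings}

Let $S$ be a projective K3 surface of Picard number $20$. By {\it gluing data} on $S$ we mean two very ample classes $H_1,H_2$ of square $4$ and a list $C_1,\dots,C_n$ of smooth connected curves, with repetitions allowed, such that
\begin{gather}
C_1+\dots+C_n=4H_1+4H_2\quad\text{in }\Pic S,\label{sum}\\
H_1,H_2,C_1,\dots,C_n\ \text{ generate }\Pic S\text{ over }\Z.\label{gen}
\end{gather}

Each $H_i$ embeds $S$ as a quartic $S_i\subset\PP^3$. Put $Y_1=\PP^3\supset S_1$. To obtain $Y_2$, start from $\PP^3\supset S_2$ and blow up $C_1,\dots,C_n$ in turn, each viewed on the current strict transform of $S_2$. Every centre is a Cartier divisor on that surface, so the strict transform stays isomorphic to $S$, and it stays anticanonical. Write $L_i$ for the pullback of the hyperplane class to $Y_i$. The group $H^2(Y_2,\Z)$ is freely generated by $L_2$ and the total transforms of the $n$ exceptional divisors, which restrict on $S$ to $H_2,C_1,\dots,C_n$. By \eqref{sum},
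\begin{equation}
N_{S/Y_1}=4H_1,\qquad N_{S/Y_2}=4H_2-\sum_jC_j=-4H_1 .
\end{equation}

Let $X_0=Y_1\cup_SY_2$. Both components are rational, so the sequence $0\to\CO_{X_0}\to\CO_{Y_1}\oplus\CO_{Y_2}\to\CO_S\to0$ gives
\begin{equation}\label{hO}
h^1(\CO_{X_0})=h^2(\CO_{X_0})=0,\qquad h^3(\CO_{X_0})=1 .
\end{equation}
Proposition (A) now provides a smoothing $\pi:\CX\to\Delta$. Near a point of $S$ there are coordinates $z_1,\dots,z_4$ with
\begin{equation}\label{chart}
t=z_1z_2,\qquad Y_1=\{z_2=0\},\qquad Y_2=\{z_1=0\}.
\end{equation}
We will shrink $\Delta$ finitely many times, and we may assume that $X_0$ is a deformation retract of $\CX$ \cite{clemens}. Since $\Delta$ is Stein, $H^q(\CX,\CF)=H^0(\Delta,R^q\pi_*\CF)$ for coherent $\CF$, and this vanishes for $q\geq4$. By \eqref{hO} and semicontinuity,
\begin{equation}\label{vanO}
H^q(\CX,\CO)=H^q(X_t,\CO)=0,\qquad q=1,2 .
\end{equation}
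The bundle $K_\CX|_{X_0}$ is trivial. Since $H^1(X_0,\CO)=0$, a trivializing section extends to a neighbourhood of $X_0$. Hence $K_{X_t}$ is trivial.

The tangent bundles $TX_t$ fit into the relative logarithmic tangent bundle $\CE$ on $\CX$. In the chart \eqref{chart} it has the frame $z_1\partial_1-z_2\partial_2,\ \partial_3,\ \partial_4$, and
\begin{equation}
\CE|_{X_t}=TX_t\quad(t\ne0),\qquad \CE_i:=\CE|_{Y_i}=T_{Y_i}(-\log S).
\end{equation}

To control $\CE_i$, consider first $V_i=T_{\PP^3}(-\log S_i)$. A vector field on $\PP^3$ tangent to $S_i$ vanishes along $S_i$, because a K3 surface has no vector fields. It is then a section of $T_{\PP^3}(-4)$, hence zero. So $H^0(V_i)=0$. In the residue sequence $0\to\Omega^1_{\PP^3}\to V_i^*\to\CO_{S_i}\to0$, the connecting map sends $1$ to a nonzero multiple of $[S_i]$. So $H^0(V_i^*)=0$ as well. The sequence $0\to V_i\to T_{\PP^3}\to\CO_{S_i}(4)\to0$ gives, in terms of the hyperplane class $\ell$,
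\begin{equation}\label{chern}
c(V_i)=\frac{(1+\ell)^4}{1+4\ell}=1+6\ell^2-20\ell^3 .
\end{equation}
A nonzero map from $\CO(k)$ to $V_i$ or to $\Lambda^2V_i\cong V_i^*$ thus requires $k\le-1$. In particular $V_i$ and $V_i^*$ are stable of slope zero.

Away from the exceptional divisors, $Y_2$ is $\PP^3\setminus\bigcup_jC_j$ and $\CE_2$ is $V_2$. A line bundle $L$ on $Y_2$ restricts there to $\CO(k)$ with $k=L\cdot L_2^2$. Maps of vector bundles on $\PP^3$ extend across curves by Hartogs' theorem. For $i=1,2$ and every line bundle $L$ on $Y_i$ we therefore have
\begin{equation}\label{neg}
\mathrm{Hom}(L,\CE_i\oplus\CE_i^*)\ne0\quad\Longrightarrow\quad L\cdot L_i^2\le-1 .
\end{equation}

Taking $L=\CO$, we see that $\CE$ and $\CE^*$ have no sections on $X_0$. By semicontinuity neither $\Omega^1_{X_t}$ nor $\Omega^2_{X_t}\cong TX_t$ has sections. Together with \eqref{vanO}, this shows that any gluing data yield CY manifolds $X_t$ for small $t\ne0$.

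\section{Lattice Representation of the Gluing Data}

In this section we fix $a\ge0$, $b\ge1$ and find gluing data with
\begin{equation}\label{target}
n=a+19,\qquad \sum_{j=1}^ng(C_j)=b-1 .
\end{equation}

The same surface $S$, constructed in appendix A, serves for all $(a,b)$. Its Picard lattice is
\begin{equation}\label{pic}
\Pic S=\Z e\oplus\Z f\oplus W(-1),\qquad e^2=f^2=0,\quad e\cdot f=1 .
\end{equation}
Here $W$ is an even positive definite lattice of rank $18$, orthogonal to $e$ and $f$. We write $\langle\ ,\ \rangle$ for its product and $|x|^2=\langle x,x\rangle$, so that $x\cdot y=-\langle x,y\rangle$ on $S$. The surface has three properties.

(S1) $W$ contains a primitive sublattice $W_*$ with basis $r,u,v,w,k_1,\dots,k_7$ and Gram matrix
\begin{equation}\label{gram}
\begin{pmatrix}2&-1\\-1&26\end{pmatrix}\oplus\begin{pmatrix}28&1\\1&28\end{pmatrix}\oplus(28)^{\oplus6}\oplus(30).
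\end{equation}

(S2) Every $x\in W\setminus\Z r$ has $|x|^2\ge26$.

(S3) $f$ is the fibre class of an elliptic fibration with exactly one reducible fibre. Its components are smooth rational curves $R$ and $R'$ of classes $r$ and $f-r$.

Put $\nu(x)=-\langle x,r\rangle$. We use the following three families of classes, indexed by $x\in W$:
\begin{align}
\sigma(x)&=e+x+\tfrac12(|x|^2-2)f, && \nu(x)\in\{0,1\};\label{sig}\\
B(x)&=2e+x+\tfrac14(|x|^2-2)f, && \nu(x)=1,\ \ |x|^2\equiv2\bmod4;\label{bis}\\
H(x)&=3e+x+\tfrac16(|x|^2+4)f, && \nu(x)=1,\ \ |x|^2\equiv2\bmod6,\ \ x\notin\Z r+3W.\label{pol}
\end{align}
Under the stated conditions, appendix B shows that $\sigma(x)$ is the class of a smooth rational curve, that $B(x)+lf$ is the class of a smooth connected curve of genus $2l$ for each $l\ge0$, and that $H(x)$ is very ample of square $4$.

Extend the basis in (S1) to a basis of $W$ by vectors $k_8,\dots,k_{14}$. We have $\nu(u)=1$, $\langle v,u\rangle=0$ and $\nu(w)=0$, $\langle v,w\rangle=1$. After adding multiples of $u$ and $w$ to the new vectors, we may therefore assume
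\begin{equation}\label{norm}
\nu(k_i)=0\ \text{ for all }i,\qquad\langle v,k_8\rangle=1,\qquad\langle v,k_i\rangle=0\ \text{ for }i\ne8 .
\end{equation}
Define integers $l,m\ge0$ and $\epsilon,\delta\in\{0,1\}$ by
\begin{equation}\label{parity}
b-1=2l+\epsilon,\qquad a+1=\epsilon+2m+\delta .
\end{equation}
Let $s$ be an integer, to be fixed below, and set
\begin{equation}
H_1=H(u+3sv),\qquad H_2=H(u+k_7-3sv).
\end{equation}
The two arguments have $\nu=1$, norms $26+252s^2$ and $56+252s^2$, and $u$-coordinate $1$. So they satisfy \eqref{pol}.

The curves $C_j$ fall into three groups. The first consists of $a+1$ curves in fibres: $\epsilon$ smooth fibres, $m+\delta$ copies of $R$ and $m$ copies of $R'$. Their sum is $\delta r+(\epsilon+m)f$. The second consists of six curves with classes
\begin{equation}
B(u+k_1)+lf,\quad B(u+k_2),\ \dots,\ B(u+k_6),
\end{equation}
which are allowed because $|u+k_i|^2=54$. The third consists of twelve curves $\sigma(x_1),\dots,\sigma(x_{12})$. We take
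\begin{gather}
x_1=0,\qquad x_2=v,\qquad x_3=w,\qquad
x_4=\begin{cases}2u+r,&\delta=0,\\ v+w,&\delta=1,\end{cases}\\
x_{4+i}=k_{7+i}+\theta_iu+c_isv\quad(1\le i\le7),\qquad (c_i)=(1,1,-2,3,-3,0,0),\\
x_{12}=4(2u+k_7)-\sum_{i=1}^6(u+k_i)-\sum_{i=1}^{11}x_i-\delta r,\label{last}
\end{gather}
where $\theta_i=1$ for $i\le2+2\delta$ and $\theta_i=0$ otherwise. Since $\nu(r)=-2$, the function $\nu$ vanishes on $x_1,\dots,x_4$. Moreover $\nu(x_{4+i})=\theta_i$ and $\nu(x_{12})=8-6-(2+2\delta)+2\delta=0$. So all twelve vectors satisfy \eqref{sig}. In total we have $a+19$ curves with total genus $2l+\epsilon$, as required by \eqref{target}.

Now consider the class $4H_1+4H_2-\sum_jC_j$. Its $e$-coefficient is $24-12-12=0$, and its $W$-component vanishes by \eqref{last}. Hence it equals $\mu(s)f$ for an integer $\mu(s)$. The numbers $c_i$ were chosen so that
\begin{equation}
\sum_ic_i=0,\qquad\sum_ic_i^2=24,\qquad c_1=1 .
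\end{equation}
The first relation shows that $x_{12}$ does not depend on $s$. So only $H_1,H_2$ and $\sigma(x_5),\dots,\sigma(x_{11})$ vary with $s$. From \eqref{sig}, \eqref{pol} and \eqref{norm},
\begin{equation}\label{key}
\mu(s)-\mu(0)=8\cdot\frac{9s^2|v|^2}{6}-\sum_{i=1}^7\Big(c_is\langle v,k_{7+i}\rangle+\frac{c_i^2s^2|v|^2}{2}\Big)=-s .
\end{equation}
We choose $s=\mu(0)$. Then $\mu(s)=0$, which is the condition \eqref{sum}.

It remains to check \eqref{gen}. Let $G$ be the subgroup generated by $H_1,H_2$ and the $C_j$. If $\delta=0$, then $\epsilon+m\ge1$ by \eqref{parity}. The list then contains a smooth fibre or both $R$ and $R'$, so $f\in G$. If $\delta=1$, then
\begin{equation}
\sigma(v+w)+\sigma(0)-\sigma(v)-\sigma(w)=\langle v,w\rangle f=f,
\end{equation}
and again $f\in G$. It follows that $e=\sigma(0)+f\in G$, so $G$ contains the $W$-component of every generator. We obtain $v$ and $w$ from $x_2$ and $x_3$, then $u$ from $H_1$ and $k_7$ from $H_2$. The second group gives $k_1,\dots,k_6$, and $x_5,\dots,x_{11}$ give $k_8,\dots,k_{14}$. Finally $r=x_4-2u$ if $\delta=0$, while $R$ is in the list if $\delta=1$. Thus $G=\Pic S$.

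We have shown that gluing data satisfying \eqref{target} exist for every $a\ge0$ and $b\ge1$.

\section{Mirror Partners of Calabi-Yau Manifolds}

We now compute the invariants of $X_t$ for small $t\ne0$, by the method of \cite{lee2010,hs}. The retraction of $\CX$ onto $X_0$ restricts to the Clemens map $c:X_t\to X_0$. This map is a homeomorphism over $X_0\setminus S$ and a circle bundle over $S$ \cite{clemens}. Thus $X_t$ is obtained from $Y_1$ and $Y_2$ by removing tubular neighbourhoods of $S$ and identifying the boundary circle bundles.

Since $Y_i$ is simply connected, $\pi_1(Y_i\setminus S)$ is normally generated by a small loop around $S$. The gluing identifies the two loops up to orientation. In $Y_2$ a fibre of the last exceptional divisor is a sphere meeting $S$ transversally in one point, so the loop is contractible in $Y_2\setminus S$. Van Kampen's theorem gives $\pi_1(X_t)=1$.

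With integer coefficients, the Mayer-Vietoris sequence of $X_0$ reads
\begin{equation}
0\to H^2(X_0)\to H^2(Y_1)\oplus H^2(Y_2)\to H^2(S)\to H^3(X_0)\to\bigoplus_jH^1(C_j)\to0 .
\end{equation}
By \eqref{gen} the image in $H^2(S)$ is $\Pic S$, which is primitive of rank $20$. So $H^2(X_0)$ has rank $n+2-20$, and $H^3(X_0)$ is torsion-free. Since $c_*\Z=\Z$, $R^1c_*\Z=\Z_S$ and $H^1(S)=H^1(X_t)=0$, the Leray spectral sequence gives exact sequences
\begin{gather}
0\to H^0(S)\to H^2(X_0)\to H^2(X_t)\to0,\label{leray}\\
0\to H^3(X_0)\to H^3(X_t)\to H^2(S).
\end{gather}
The first shows that $b_2(X_t)=n-19$. The second shows that $H^3(X_t)$ is torsion-free. On a simply connected closed six-manifold, torsion can occur only in $H^3$ and $H^4$, and the two torsion groups are isomorphic. This proves part (i) of the theorem.

The circle bundle has Euler characteristic zero, so
\begin{equation}
\chi(X_t)=\chi(Y_1)+\chi(Y_2)-2\chi(S)=8+\sum_j\big(2-2g(C_j)\big)-48 .
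\end{equation}
Comparing with $\chi=2+2b_2-b_3$ gives $b_3(X_t)=4+2\sum_jg(C_j)$.

By section 2 and Serre duality, $h^{p,q}(X_t)=0$ unless $p=q$ or $p+q=3$. By (B) the Hodge-de Rham spectral sequence degenerates. The Hodge filtration therefore defines a pure Hodge structure in each degree other than three, and (B) gives the same in degree three. Degeneration and purity together are equivalent to the $\ddb$-lemma \cite[(5.21)]{dgms}. As $h^{3,0}=1$, we find
\begin{equation}\label{hodge}
h^{1,1}(X_t)=n-19,\qquad h^{2,1}(X_t)=1+\sum_jg(C_j).
\end{equation}
For $H_1=H_2$ this agrees with the formulas in \cite[\S2]{lee-update}.

Inserting \eqref{target} into \eqref{hodge} gives $(h^{1,1},h^{2,1})=(a,b)$. This proves part (ii), and with it the relation \eqref{mirror} for the partner \eqref{partner}.

\section{Mirror Instantons from Stable Tangent Bundles}

A K\"ahler class on $X_0$ would require K\"ahler classes on $Y_1$ and $Y_2$ that agree in the twenty-dimensional space $H^{1,1}(S)$. For a balanced metric only their squares have to agree, and $H^4(S)$ is one-dimensional. We will turn this observation into a closed $(2,2)$-form on the total space $\CX$ that is positive on the fibres.

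We begin by choosing the K\"ahler forms. Let $A$ be an ample line bundle on $Y_2$ such that $\CE_2\otimes A$ and $\CE_2^*\otimes A$ are globally generated. Then $\CE_2\oplus\CE_2^*$ embeds in a sum of copies of $A$. If a line bundle $L$ has a nonzero map to $\CE_2\oplus\CE_2^*$, then $A-L$ has a nonzero section. With \eqref{neg} this gives, for $\kappa>0$,
\begin{equation}
L\cdot(L_2+\kappa A)^2\le-1+2\kappa\,A^2\cdot L_2+\kappa^2A^3 .
\end{equation}
Fix $\kappa$ so small that the right side is negative. Let $\omega_1$ be the positive multiple of the Fubini-Study form on $Y_1$ with $\int_S\omega_1^2=(L_2+\kappa A)^2\cdot S$. By Yau's theorem \cite{yau}, the class $(L_2+\kappa A)|_S$ contains a K\"ahler form with square $\omega_1^2|_S$. A K\"ahler form on a compact submanifold that lies in the restriction of a K\"ahler class extends to a K\"ahler form in that class (\cite[Proposition 2.1]{cgz}, \cite[Theorem 4.1]{ov}). We obtain a K\"ahler form $\omega_2$ on $Y_2$ in the class $L_2+\kappa A$. The two forms satisfy
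\begin{gather}
\omega_1^2|_S=\omega_2^2|_S,\label{match}\\
\mathrm{Hom}(L,\CE_i\oplus\CE_i^*)\ne0\quad\Longrightarrow\quad\int_{Y_i}c_1(L)\wedge\omega_i^2<0 .\label{neg2}
\end{gather}
Here and below, restriction of forms means pullback. By \eqref{match} and Mayer-Vietoris, the classes $[\omega_i^2]$ come from a class in $H^4(X_0,\R)=H^4(\CX,\R)$. We improve a representative $\Psi$ of this class in three steps.

\medskip
{\it First, $\Psi$ can be taken to be a closed real $(2,2)$-form.} By Serre duality, $H^3(X_0,\Omega^1_{X_0})$ is dual to the space of derivations of $\CO_{X_0}$, where $\Omega^1_{X_0}$ is the sheaf of K\"ahler differentials. Such a derivation preserves the ideals $(z_1)$ and $(z_2)$ in \eqref{chart}. It is therefore given by sections of $\CE_1$ and $\CE_2$, and these vanish by \eqref{neg}. So $H^3(X_0,\Omega^1_{X_0})=0$. The functor $R^3\pi_*$ is right exact, so Nakayama's lemma gives $R^3\pi_*\Omega^1_{\CX/\Delta}=0$ after shrinking $\Delta$. In the same way \eqref{hO} shows that $H^3(\CX,\CO)$ is generated over $\CO(\Delta)$ by the class of one $\dbar$-closed $(0,3)$-form $\alpha$. The sequence $0\to\CO_\CX\,dt\to\Omega^1_\CX\to\Omega^1_{\CX/\Delta}\to0$ then yields
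\begin{equation}\label{h13}
H^3(\CX,\Omega^1_\CX)=\CO(\Delta)\cdot[dt\wedge\alpha].
\end{equation}

Start with any closed real representative $\Psi$. Since $H^4(\CX,\CO)=0$, we have $\Psi^{0,4}=\dbar\eta$ for a $(0,3)$-form $\eta$. Subtracting $d(\eta+\bar\eta)$ removes the components of types $(0,4)$ and $(4,0)$. The component $\Psi^{1,3}$ is now $\dbar$-closed, and so is $\partial\alpha$. By \eqref{h13},
\begin{equation}
[\Psi^{1,3}]=\psi(t)[dt\wedge\alpha],\qquad[\partial\alpha]=\lambda(t)[dt\wedge\alpha]
\end{equation}
with $\psi$ and $\lambda$ holomorphic. The linear equation $\varphi'+\lambda\varphi=\psi$ has a holomorphic solution on $\Delta$. For this solution $\Psi^{1,3}=\partial(\varphi\alpha)+\dbar\zeta$ with $\zeta$ of type $(1,2)$. Subtracting $d(\varphi\alpha+\zeta)$ and its conjugate leaves a closed real $(2,2)$-form in the same class.

\medskip
{\it Second, we can arrange that $\Psi|_{Y_i}=\omega_i^2$.} The $\ddb$-lemma on $Y_i$ gives real $(1,1)$-forms $\beta_i$ with
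\begin{equation}\label{beta}
\Psi|_{Y_i}+i\ddb\beta_i=\omega_i^2 .
\end{equation}
By \eqref{match} the form $\beta_1|_S-\beta_2|_S$ is $\ddb$-closed. On a compact K\"ahler manifold Aeppli cohomology agrees with Dolbeault cohomology, so
\begin{equation}\label{aeppli}
\beta_1|_S-\beta_2|_S=\vartheta+\dbar\tau+\partial\bar\tau .
\end{equation}
Here $\tau$ is a $(1,0)$-form, and $\vartheta$ is a closed real $(1,1)$-form that may be chosen freely within its class. Since $S$ has Picard number $20$, we have $H^{1,1}(S,\R)=\Pic S\otimes\R$. By \eqref{sum} and \eqref{gen} this space is spanned by $H_2$ and the $C_j$. So we may take $\vartheta$ to be the restriction of a closed real $(1,1)$-form on $Y_2$. Extend $\tau$ smoothly to $Y_2$ and add the extended right side of \eqref{aeppli} to $\beta_2$. This preserves \eqref{beta}, and now $\beta_1|_S=\beta_2|_S=:\beta_S$.

In a polydisc chart \eqref{chart}, let $p_1,p_2,p_S$ be the coordinate projections onto $Y_1,Y_2,S$. The $(1,1)$-form $p_1^*\beta_1+p_2^*\beta_2-p_S^*\beta_S$ restricts to $\beta_i$ on $Y_i$. Local extensions away from $S$ are immediate. A partition of unity gives a real $(1,1)$-form $\beta$ on $\CX$ with $\beta|_{Y_i}=\beta_i$, and we replace $\Psi$ by $\Psi+i\ddb\beta$.

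\medskip
{\it Third, we can make $\Psi$ positive on the nearby fibres.} Let $Q(\xi,\xi')=\Psi(\xi\wedge\bar\xi')$ be the Hermitian form defined by $\Psi$ on $\Lambda^2T\CX$. It is positive definite on $\Lambda^2TY_i$. Along $S$ put
\begin{equation}
P_0=\Lambda^2TS,\qquad P_i=\Lambda^2TY_i|_S,\qquad P=P_1+P_2=TS\wedge T\CX|_S .
\end{equation}
Let $P_i'$ be the $Q$-orthogonal complement of $P_0$ in $P_i$. Then $P=P_0\oplus P_1'\oplus P_2'$, and $Q$ will be positive definite on $P$ once the pairing between $P_1'$ and $P_2'$ is removed.

In a chart \eqref{chart}, an element of $P_i'$ is determined by its class $\partial_i\wedge\xi_i$ modulo $P_0$, where $\xi_i\in TS$. For a complex $(1,1)$-form $\gamma$, the real form $\rho=z_1\bar z_2\gamma+\bar z_1z_2\bar\gamma$ vanishes on $X_0$. Adding $i\ddb\rho$ to $\Psi$ therefore does not change $\Psi|_{Y_i}$. At points of $S$,
\begin{equation}
i\ddb\rho=i\,dz_1\wedge d\bar z_2\wedge\gamma+i\,dz_2\wedge d\bar z_1\wedge\bar\gamma .
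\end{equation}
This changes the pairing between $P_1'$ and $P_2'$ by $-i\gamma(\xi_1,\bar\xi_2)$, which is an arbitrary sesquilinear form. Choose $\gamma$ in each chart so as to cancel the pairing, multiply these forms by a partition of unity along $S$, and add up the corrections. The new $Q$ is positive definite on $P$.

We claim that $Q$ is now positive definite on $\Lambda^2TX_t$ for all small $t\ne0$. Otherwise there are $t_k\to0$, points $y_k\in X_{t_k}$ and unit vectors $\xi_k\in\Lambda^2T_{y_k}X_{t_k}$ with $Q(\xi_k,\xi_k)\le0$. After passing to a subsequence, $y_k\to y\in X_0$, the tangent spaces converge to a three-plane $T\subset T_y\CX$, and $\xi_k\to\xi\in\Lambda^2T$. If $y\notin S$, then $T=T_yY_i$ for some $i$. If $y\in S$, then $T\supset T_yS$, because $\partial_3$ and $\partial_4$ are tangent to every fibre, and hence $\Lambda^2T\subset P$. In both cases $Q(\xi,\xi)>0$, a contradiction.

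A positive definite $(2,2)$-form on a threefold is the square of a unique Hermitian form \cite{michelsohn}. We have thus obtained balanced metrics $\omega_t$ with
\begin{equation}\label{balanced}
\omega_t^2=\Psi|_{X_t},\qquad d(\omega_t^2)=0 .
\end{equation}

\medskip
We turn to stability. The device of extending a section over $\CX$ and twisting it by components of $X_0$ is familiar from limit linear series, and a similar argument for line bundles appears in \cite{hs}. By \eqref{vanO}, $\Pic\CX=H^2(\CX,\Z)$ and $\Pic X_t=H^2(X_t,\Z)$. So $\Pic\CX$ is countable, and by \eqref{leray} it maps onto $\Pic X_t$. For a fixed vector bundle on $\CX$, Grauert's base change theorem shows that every section over $X_t$ extends to $\CX$, except for $t$ in a discrete set. Fix a small $t\ne0$ outside the exceptional sets of the countably many bundles
\begin{equation}
\CL^{-1}\otimes(\CE\oplus\CE^*)\quad(\CL\in\Pic\CX),\qquad\CE^*\otimes\CE^* .
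\end{equation}
We define $X(a,b)$ to be $X=X_t$, with $\omega=\omega_t$.

Let $\CF\subset TX$ be a coherent subsheaf of rank one or two. Its determinant has a nonzero map to $TX$ or to $\Lambda^2TX\cong T^*X$. Extend $\det\CF$ to a line bundle $\CL$ on $\CX$, and extend the map to $\CL\to\CE\oplus\CE^*$. Let $m_i$ be the order of vanishing of the extended map along $Y_i$. Then $\CL'=\CL(m_1Y_1+m_2Y_2)$ still restricts to $\det\CF$ on $X$, and it has a map to $\CE\oplus\CE^*$ that is nonzero on both $Y_1$ and $Y_2$. The cycle $X_t$ is homologous to $Y_1+Y_2$, and $\Psi$ is closed. By \eqref{balanced} and \eqref{neg2},
\begin{equation}
\deg\CF=\int_{X_t}c_1(\CL')\wedge\Psi=\sum_{i=1}^2\int_{Y_i}c_1(\CL')\wedge\omega_i^2<0 .
\end{equation}
Since $\deg TX=0$, the tangent bundle is stable. This proves part (iii), and proposition (C) provides a metric $h$ solving \eqref{hym}.

It remains to identify the holonomy. Let $\Omega$ be a holomorphic volume form. The trace of \eqref{hym} says $\ddb\log|\Omega|_h^2\wedge\omega^2=0$. By the maximum principle $|\Omega|_h$ is constant, so $\Omega$ is parallel. As $X$ is simply connected, the holonomy group is a connected Lie subgroup of $SU(3)$. It acts irreducibly, since a parallel splitting of $TX$ would contradict stability. Its Lie algebra is reductive and has trivial centre by Schur's lemma, so it is $su(3)$ or is conjugate to $so(3)$.

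In the second case there is a parallel, hence holomorphic, isomorphism $TX\to T^*X$. Extend it to $\CX$ and remove its vanishing orders $m_i$ as above. We get a map $\CE(m_1Y_1+m_2Y_2)\to\CE^*$ that is nonzero on both components. Choose $\{i,j\}=\{1,2\}$ with $m_j\ge m_i$. Since $Y_1+Y_2$ is a principal divisor, the twist restricts on $Y_i$ to $\CO((m_j-m_i)S)$, which has a nonzero section. So there is a nonzero map $\CE_i\to\CE_i^*$, and by Hartogs' theorem a nonzero map $V_i\to V_i^*$ on $\PP^3$. Both bundles are stable of slope zero, so this map has generic rank three. Its determinant is then a nonzero constant, and $V_i\cong V_i^*$. This forces $c_3(V_i)=0$, contrary to \eqref{chern}. The holonomy is therefore $SU(3)$, which proves part (iv) and completes the proof of the theorem.

In gauge theory terms the result reads as follows. Let $M$ be any K\"ahler CY manifold, with the instanton on $TM$ given by its Ricci-flat metric, and let $\widetilde M$ be the partner \eqref{partner}. Using $T\cong\Omega^2$ on both sides, the two instantons satisfy
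\begin{equation}
h^q(T\widetilde M)=h^q(T^*M),\qquad h^q(T^*\widetilde M)=h^q(TM),\qquad\int_{\widetilde M}c_3(T\widetilde M)=-\int_Mc_3(TM).
\end{equation}
The zero modes in the representations $\mathbf3$ and $\overline{\mathbf3}$ are exchanged in every degree $q$. This is the pairing of instantons proposed in \cite{yy}.

\section{Discussion}

Among simply connected balanced CY manifolds with the $\ddb$-lemma and an $SU(3)$ instanton on the tangent bundle, every pair of positive Hodge numbers occurs. The members of this class with $h^{1,1},h^{2,1}\ge1$ are therefore closed under the exchange \eqref{mirror}, and every even integer is the Euler characteristic of one of them. The manifolds $X(a,1)$ have $b_3=4$ and arbitrarily large $b_2$. At the other edge, Wall's classification \cite{wall} identifies $X(0,b)$ with the connected sum of $b+1$ copies of $S^3\times S^3$. This recovers the smooth manifolds of \cite{friedman,lutian} without using a conifold transition.

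The result also shows how little the relation \eqref{mirror} determines. The construction of the partner \eqref{partner} uses only two integers attached to $M$, and we have not compared Yukawa couplings or curve counts. It does not decide whether every non-rigid K\"ahler CY manifold has a K\"ahler partner. The line $b=0$, which is never needed for the partner of a K\"ahler manifold, is out of reach of the construction because of \eqref{hodge}.

Finally, the rescaled metric $\omega'=|\Omega|_\omega^{-2}\omega$ satisfies $d(|\Omega|_{\omega'}\,\omega'^2)=0$, and \eqref{hym} is conformally invariant. So $(\omega',h)$ solves the conformally balanced and HYM equations of the Strominger system \cite{strominger} on every $X(a,b)$. The metrics $\omega'$ and $h$ are in general different, and we have not solved the remaining anomaly equation. Whether it can be solved on these manifolds is left open.

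\appendix

\section{The K3 surface}

We construct a K3 surface satisfying (S1)--(S3). General facts on K3 surfaces are taken from \cite{huybrechts}. Write the K3 lattice as $U\oplus\Lambda$, where $U=\Z e\oplus\Z f$ is a hyperbolic plane and $\Lambda$ is the even unimodular lattice of signature $(2,18)$.

Let $W_*$ be the lattice \eqref{gram}. For integers $i,j$ we have
\begin{equation}
|ir+ju|^2=2\big(i-\tfrac j2\big)^2+\tfrac{51}2j^2,\qquad|iv+jw|^2\ge27(i^2+j^2).
\end{equation}
So every vector of $W_*\setminus\Z r$ has norm at least $26$. The discriminant group of $W_*$ is $\Z/51\oplus\Z/783\oplus(\Z/28)^6\oplus\Z/30$. It is generated by seven elements, since $51$ and $783$ are prime to $28$. By \cite[Corollary 1.12.3]{nikulin}, an even negative definite lattice of rank $k\le18$ embeds primitively in $\Lambda$ if its discriminant group is generated by fewer than $20-k$ elements. Here $7<20-11$, so we may fix a primitive embedding $W_*(-1)\subset\Lambda$. Its orthogonal complement $N$ has signature $(2,7)$.

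Consider positive definite two-planes $\Pi\subset N\otimes\R$. A vector $x\in\Lambda\setminus W_*$ has nonzero projection to $N\otimes\R$, so the planes orthogonal to $x$ form a closed nowhere dense set. Choose $\Pi_0$ outside all these countably many sets. Write $x_\Pi$ for the projection of $x$ to $\Pi$. The quadratic form $2x_\Pi^2-x^2$ is positive definite, depends continuously on $\Pi$, and equals $-x^2$ when $x\perp\Pi$. Hence only finitely many $x\in\Lambda$ with $-x^2<26$ are orthogonal to some plane in a given compact neighbourhood of $\Pi_0$. Those lying outside $W_*$ are not orthogonal to $\Pi_0$, and so are not orthogonal to any plane sufficiently close to $\Pi_0$.

Choose such a nearby plane $\Pi$ defined over $\mathbb Q$, and set $W(-1)=\Pi^\perp\cap\Lambda$. Then $W$ has rank $18$ and satisfies (S1) and (S2). By surjectivity of the period map there is a K3 surface $S$ with Picard lattice \eqref{pic}. It is projective because this lattice contains a class of positive square.

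After applying a sign and reflections in $(-2)$-classes, we may assume that $f$ is nef. It is then the fibre class of an elliptic fibration. By (S2), the $(-2)$-classes orthogonal to $f$ are $\pm r+jf$. By Riemann-Roch one of $\pm r$ is effective, so a reducible fibre exists. Two of these classes with the same sign have product $-2$, so they cannot be the classes of distinct irreducible curves. Hence there is exactly one reducible fibre and it has two components. Since $f$ is primitive, their classes are $r+jf$ and $f-(r+jf)$ for some $j$. For $y\in W$, the map
\begin{equation}
f\mapsto f,\qquad e\mapsto e+y+\tfrac12|y|^2f,\qquad x\mapsto x+\langle x,y\rangle f\quad(x\in W)
\end{equation}
is an isometry of \eqref{pic}. For $y=-ju$ it sends $r$ to $r+jf$. Composing the identification \eqref{pic} with this isometry gives (S3).

\section{Curves and quartic polarizations}

We prove the assertions made after \eqref{pol}. For classes $D=de+x+jf$ and $D'=d'e+x'+j'f$ with $d,d'>0$, direct expansion gives
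\begin{equation}\label{int}
D\cdot D'=\frac{d'}{2d}D^2+\frac d{2d'}D'^2+\frac{|d'x-dx'|^2}{2dd'} .
\end{equation}
Note that $d=D\cdot f$, $\sigma(x)^2=B(x)^2=-2$ and $H(x)^2=4$.

We use two results of Saint-Donat \cite{sd}. A nef class $D$ with $D^2>0$ is base point free unless $D\cdot E=1$ for a smooth elliptic curve $E$. An ample class $D$ with $D^2=4$ is very ample unless $D\cdot E\in\{1,2\}$ for such a curve. On our surface, a smooth elliptic curve is either a fibre or has $E\cdot f\ge2$, since it cannot map isomorphically to $\PP^1$.

Let $D=\sigma(x)$ or $B(x)$. It is effective by Riemann-Roch, because $D^2=-2$ and $D\cdot f>0$. We have $D\cdot R=\nu(x)\ge0$ and $D\cdot R'=d-\nu(x)\ge0$, so $D$ is nonnegative on all curves in fibres. Some irreducible component $\Gamma$ of an effective representative has $D\cdot\Gamma<0$. It is a smooth rational curve with $\Gamma^2=-2$ and $1\le\Gamma\cdot f\le d$. Let $y$ be its $W$-component. If $d=2$ and $\Gamma\cdot f=1$, then \eqref{int} gives
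\begin{equation}
D\cdot\Gamma=\tfrac14\big(|x-2y|^2-10\big).
\end{equation}
But $\nu(x-2y)$ is odd, so $x-2y\notin\Z r$, and (S2) makes this number positive. Hence $\Gamma\cdot f=d$ in all cases. The effective divisor $Z=D-\Gamma$ then lies in fibres, so $D\cdot Z\ge0$ and $Z^2\le0$. The equation $\Gamma^2=D^2$ reads $Z^2=2D\cdot Z$, so both numbers vanish. Thus $Z$ is a multiple of $f$ orthogonal to $D$, and $Z=0$. This shows that $D$ is the class of a smooth rational curve.

For $l\ge1$, the class $D=B(x)+lf$ has $D\cdot B(x)=2l-2\ge0$. It is therefore nef, with $D^2=4l-2>0$. It has degree $2$ on a fibre and degree at least $l\,E\cdot f\ge2$ on any other smooth elliptic curve $E$. So it is base point free, and its general member is a smooth connected curve of genus $\frac12D^2+1=2l$.

Finally let $H=H(x)$. It has degrees $1,2,3$ on $R,R',f$. For an irreducible curve $\Gamma$ with $d=\Gamma\cdot f>0$ and $W$-component $y$, \eqref{int} gives
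\begin{equation}\label{HG}
H\cdot\Gamma=\frac{2d}3+\frac3{2d}\Gamma^2+\frac{|dx-3y|^2}{6d},\qquad\Gamma^2\ge-2 .
\end{equation}
For $d\ge3$ this is at least $1$. For $d=1,2$, the condition $x\notin\Z r+3W$ implies $dx-3y\notin\Z r$. The last numerator is then at least $26$, and $H\cdot\Gamma\ge2$. So $H$ is ample by the Nakai criterion.

Now let $\Gamma$ in \eqref{HG} be a smooth elliptic curve, so that $\Gamma^2=0$ and $d\ge2$. If $d=2$, then $H\cdot\Gamma\ge\frac43+\frac{26}{12}>2$. If $d\ge4$, then $H\cdot\Gamma\ge\frac83>2$. If $d=3$, then $H\cdot\Gamma=2+\frac12|x-y|^2$. Here $y=x$ would give $\Gamma=H+jf$ for an integer $j$, and hence $\Gamma^2=4+6j\ne0$. So $H$ has degree at least $3$ on every smooth elliptic curve, and it is very ample.

\end{document}
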